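\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DD}{\mathtt{D}}
\newcommand{\SC}{\mathtt{SC}}
\newcommand{\Sep}{\mathtt{S}}
\newcommand{\PP}{\mathtt{P}}
\newcommand{\QQ}{\mathtt{Q}}
\newcommand{\CoB}{\mathtt{CoB}}
\newcommand{\CoPB}{\mathtt{CoPB}}
\newcommand{\PaB}{\mathtt{PaB}}
\newcommand{\PaP}{\mathtt{PaP}}
\newcommand{\PaPB}{\mathtt{PaPB}}
\newcommand{\PaCD}{\widehat{\mathtt{PaCD}}_{+}}
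\newcommand{\PaPCD}{\mathtt{PaP}\widehat{\mathtt{CD}}{}_{+}^{\phi}}
\newcommand{\Tm}{\Omega\Omega}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cM}{\mathsf{M}}
\newcommand{\cN}{\mathsf{N}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A normal form for the Swiss-Cheese operad}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Idrissi proved that the fundamental groupoid of the Swiss-Cheese operad is
  equivalent to an operad that governs braided monoidal functors into Drinfeld
  centers. We give a short proof which quotes only Mac Lane's coherence theorem
  for associativity and Artin's presentation of the braid groups. It rests on a
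  normal form, defined by recursion on terms and checked in four cases. We also
  recover the unitary version of the theorem and the rational model.
\end{abstract}

\tableofcontents

\section{Introduction}

Monoidal and braided monoidal categories are the categorical forms of algebras
over the little intervals and little disks operads. More precisely, they are the
algebras over the operads $\PaP$ of parenthesized permutations and $\PaB$ of
parenthesized braids, which model the fundamental groupoids of $\DD_1$ and
$\DD_2$ \cite{JS,Fresse}. Voronov's Swiss-Cheese operad $\SC$ \cite{Voronov}
combines intervals and disks in one two-colored operad. Its categorical form was
found by Idrissi \cite{Idrissi}, and our purpose is to give a simpler proof of
his result.

\begin{theoremintro}[Idrissi; see Proposition~\ref{prop.model},
  Theorem~\ref{thm.pres} and Corollary~\ref{cor.alg}]\label{thm.A}
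  The operad $\pi\SC$ is categorically equivalent to the operad $\PaPB$ of
  parenthesized permutations and braids. An algebra over $\PaPB$ is the same
  thing as a braided monoidal category $\cM$, a monoidal category $\cN$, and a
  strong braided monoidal functor $F : \cM \to \ZZ(\cN)$ to the Drinfeld center
  of $\cN$.
\end{theoremintro}

No units are assumed here; strict units are treated in
Proposition~\ref{prop.unit}. As in \cite{Idrissi}, we obtain a presentation of
$\PaPB$, which describes its morphisms to any operad in categories.

The original proof constructs such a morphism directly. It cuts a bicolored
braid into two shuffles, a permutation and an ordinary braid, and assigns a
value to each piece. It must then show that the values depend on no choices and
are compatible with operadic composition. For this it uses the coherence
theorems of Mac Lane and Epstein \cite{MacLane,Epstein} and Fresse's
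presentation of $\PaB$ \cite[Theorem I.6.2.4]{Fresse}, and it adapts two steps
of Fresse's proof to bicolored braids.

We keep Idrissi's decomposition, but carry it out in the operad $\QQ$
\emph{defined} by the generators and relations. The comparison map
$\QQ \to \PaPB$ is then a morphism of operads from the start. Moreover, we only
need the \emph{existence} of decompositions in $\QQ$, since their uniqueness can
be read off in $\PaPB$. Existence passes to composites and tensor products, so
it is enough to check it on generators (Proposition~\ref{prop.split}).
Independence of choices and compatibility with operadic composition never have
to be verified, and neither Epstein's theorem nor Fresse's is used.

The same model gives Idrissi's second result, which concerns the unitary operad
$\SC_+$.

\begin{theoremintro}[Idrissi; see Theorem~\ref{thm.rat}]\label{thm.B}
  Every rational Drinfeld associator $\phi$ determines an operad in groupoids
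  $\PaPCD$, made of parenthesized permutations, shuffles and chord diagrams,
  that is rationally equivalent to $\pi\SC_+$.
\end{theoremintro}

Several of our tools are borrowed. Comparing a presented category with a
geometric one is the method of Joyal--Street \cite{JS}, and Lemma~\ref{lem.one}
is their argument, included for completeness. Normalizing isomorphisms defined
by recursion on terms are familiar from proofs of monoidal coherence, for
instance that of Beylin--Dybjer \cite{BD}. Lemma~\ref{lem.chi} is a form of the
known relation between central functors and monoidal actions, see
\cite[\S3.2]{HPT} and \cite[\S5]{CG}. The descending configurations of
Lemma~\ref{lem.rel} are a variant of Berger's cells \cite{Berger}. Our
contribution is the argument that combines these tools. For
$\infty$-categorical counterparts of Theorem~\ref{thm.A} see \cite{Ginot,AFT},
and for a framed equivariant extension see Keller--M\"uller \cite{KM}.

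Section~\ref{sec.back} fixes conventions and states the two theorems that we
quote. Section~\ref{sec.perm} defines $\PaPB$ and compares it with $\pi\SC$.
Section~\ref{sec.center} establishes the presentation, which completes the proof
of Theorem~\ref{thm.A}. Section~\ref{sec.chord} proves Theorem~\ref{thm.B}.

\section{Background}\label{sec.back}

Let $D \subset \C$ be the closed unit disk and $D^+$ its upper half. A little
disk is the image of $D$ under a map $z \mapsto q + rz$ with $r>0$. A little
half-disk is the image of $D^+$ under such a map with $q$ real. The operad $\SC$
has a closed color $\cc$ and an open color $\oo$. Its operations with closed
output form $\DD_2$: they are configurations of little disks in $D$ with
disjoint interiors. Those with open output form the spaces $\SC(n,m)$ of
configurations of $n$ little half-disks and $m$ little disks in $D^+$ with
disjoint interiors. As in \cite{Idrissi}, $n=0$ is allowed. Operations are
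composed by composing the affine maps. There are no nullary operations in $\SC$,
while $\SC_+$ also contains the empty configuration of each color. We name
closed inputs by letters $x$ and open inputs by letters $y$.

A \textbf{categorical equivalence} of operads in groupoids is a morphism that is
an equivalence in each arity, and two operads are categorically equivalent if a
zigzag of these joins them. If $\omega$ is a morphism from an operad in sets to
$\ob\PP$, the \textbf{pullback} $\omega^*\PP$ has the source of $\omega$ as its
objects, and $\Hom(t,t') = \Hom_\PP(\omega t,\omega t')$. We write $\Conf_m(X)$
for the space of $m$-tuples of distinct points of $X$.

We quote the following two results.

\begin{theorem}[Mac Lane \cite{MacLane}]\label{thm.ML}
  Let a category have a product with a natural associativity isomorphism that
  satisfies the pentagon axiom. Then any two formal composites of associators
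  and their inverses, going from one bracketing of a word to another, are equal.
\end{theorem}

\begin{theorem}[Artin \cite{Artin}, see also \cite{FN}]\label{thm.Artin}
  Let $B_m$ be the group with generators $\sigma_1,\dots,\sigma_{m-1}$ and
  relations $\sigma_i\sigma_{i+1}\sigma_i = \sigma_{i+1}\sigma_i\sigma_{i+1}$
  and $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|>1$. Sending $\sigma_i$ to
  the clockwise half-turn of the $i$th and $(i+1)$st of $m$ real points defines
  an isomorphism $B_m \cong \pi_1(\Conf_m(\C)/\Sigma_m)$.
\end{theorem}

As usual, Theorem~\ref{thm.ML} allows us to omit brackets and associators from
calculations. We denote the product of objects by juxtaposition, the product of
morphisms by $\otimes$, and the composite of morphisms by juxtaposition, read
from right to left.

An object of the \textbf{Drinfeld center} $\ZZ(\cN)$ is an object $X$ of $\cN$
with a half-braiding, that is, a natural isomorphism $\psi_Y : XY \to YX$ such
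that $\psi_{YY'} = (1\otimes\psi_{Y'})(\psi_Y\otimes 1)$. Morphisms are the
morphisms of $\cN$ that commute with the half-braidings. The product of
$(X,\psi)$ and $(X',\psi')$ is $XX'$ with the half-braiding
$(\psi_Y\otimes 1)(1\otimes\psi'_Y)$, and their braiding is $\psi_{X'}$.

\section{Permutations and braids}\label{sec.perm}

\subsection{Colored version}\label{sec.colored}

Call a configuration \textbf{separated} if the projections of its disks and
half-disks to the real axis have disjoint interiors. Its \textbf{word} is then
the list of its inputs from left to right. Separated configurations form a
suboperad $\Sep\subset\SC$, in which the word of a composite is obtained by
substitution. For a given output color, the set $\Sep_w$ of separated
configurations with word $w$ is nonempty. It is also \emph{convex} in the
coordinates $(q,r)$. Indeed, it is defined by $r>0$ and $|q|+r\le 1$, by
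$\re q+r\le \re q'-r'$ for consecutive letters, and, if the output is open, by
$\im q=0$ for half-disks and $\im q\ge r$ for disks.

\begin{definition}
  The operad $\CoPB$ of \textbf{colored permutations and braids} has words as
  objects. A morphism $w\to w'$ is a homotopy class of paths in $\SC$ from
  $\Sep_w$ to $\Sep_{w'}$, the endpoints being free to move in these sets. Two
  paths are concatenated by joining them with a segment, and operadic
  composition is performed pointwise. The part with closed output is denoted by
  $\CoB$.
\end{definition}

By convexity this is well defined, and the evident morphism
$\pi\SC_{|\Sep}\to\CoPB$ is fully faithful and surjective on objects. Here
$\pi\SC_{|\Sep}$ is the full suboperad of $\pi\SC$ with objects $\Sep$.

Let $w^\oo$ and $w^\cc$ be the subwords of open and of closed letters of $w$.

\begin{lemma}\label{lem.centers}
  The suboperad $\Sep$ meets every path component of $\SC$. Taking centers
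  identifies the morphisms of $\CoB(m)$ with homotopy classes of paths in
  $\Conf_m(\C)$ between real configurations with the prescribed orders. In
  $\CoPB(n,m)$ there is no morphism $w\to w'$ unless $w^\oo=w'^\oo$. If
  $w^\oo=w'^\oo$, following the centers of the full disks gives a bijection
  \[ \Hom_{\CoPB}(w,w')\longrightarrow\Hom_{\CoB}(w^\cc,w'^\cc),
    \qquad \gamma\longmapsto\gamma^\cc. \]
\end{lemma}

\begin{proof}
  Taking centers defines maps
  \[ \DD_2(m)\to\Conf_m(\operatorname{int}D),\qquad
    \SC(n,m)\to\Conf_n\bigl((-1,1)\bigr)\times\Conf_m(\operatorname{int}D^+). \]
  For fixed centers, the admissible radii are defined by linear inequalities,
  and sufficiently small radii can be chosen continuously. Linear interpolation
  of radii thus shows that both maps are homotopy equivalences, as in
  \cite{Voronov}. The components of $\Conf_n((-1,1))$ are convex and are indexed
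  by the orders of the points. The other two configuration spaces include as
  homotopy equivalences into $\Conf_m(\C)$, which is connected. Finally, the
  points of $\Conf_m(\C)$ whose real parts lie in a given strict order form a
  convex set, so the choice of endpoints in it is immaterial.
\end{proof}

We call $\gamma^\cc$ the \textbf{aerial braid} of $\gamma$.

\subsection{Parenthesized version}

Let $\Tm$ be the free two-colored operad in sets on a closed product
$\mu_\cc=xx'$, an open product $\mu_\oo=yy'$, and an operation $f(x)$ with
closed input and open output. Its elements are called \textbf{terms}. Listing
the variables of a term from left to right defines a surjective morphism of
operads $\omega:\Tm\to\ob\CoPB$.

\begin{definition}
  The operad of \textbf{parenthesized permutations and braids} is
  $\PaPB=\omega^*\CoPB$. Its closed part is $\PaB$, and $\PaP(n)=\PaPB(n,0)$.
\end{definition}

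\begin{proposition}\label{prop.model}
  The morphisms
  $\pi\SC\leftarrow\pi\SC_{|\Sep}\rightarrow\CoPB\leftarrow\PaPB$ are
  categorical equivalences.
\end{proposition}

\begin{proof}
  All three are fully faithful. The first is essentially surjective by
  Lemma~\ref{lem.centers}, and the other two are surjective on objects.
\end{proof}

\begin{remark}
  These are the operads of \cite{Idrissi}. There, morphisms are trajectories of
  centers, and operadic composition inserts a braid in a tube around a strand.
  In our description this tube is swept out by a little disk or half-disk.

  One can also embed $\PaPB$ in $\pi\SC$, although we will not need this. Define
  $\iota:\Tm\to\Sep$ by sending each product to two disks or half-disks of
  radius $1/2$ centered at $\mp 1/2$, and $f$ to the disk of radius $1/2$
  centered at $i/2$. Then $\PaPB=\iota^*\pi\SC$. The map $\iota$ is injective by
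  induction on terms: all centers have height $1/2$ for a term $f(v)$ and height
  at most $1/4$ for an open product, and the factors of a product occupy the
  left and right halves.
\end{remark}

\section{Drinfeld center}\label{sec.center}

\subsection{Algebras over \texorpdfstring{$\PaPB$}{PaPB}}

We single out five morphisms of $\PaPB$:
\begin{gather*}
  \alpha_\cc:(xx')x''\to x(x'x''),\qquad
  \alpha_\oo:(yy')y''\to y(y'y''),\qquad
  p_{x,x'}:f(x)f(x')\to f(xx'),\\
  \tau_{x,x'}:xx'\to x'x,\qquad
  \psi_{x,y}:f(x)\,y\to y\,f(x).
\end{gather*}
The first three lie over identities of $\CoPB$. The morphism $\tau$ is the
clockwise half-turn, in which $x$ passes above $x'$. The morphism $\psi$ is the
only one with its source and target, by Lemma~\ref{lem.centers}. Consider the
following relations, in which associators are left implicit in (R2)--(R4):
\begin{align}
  &\text{the pentagon axioms for $\alpha_\cc$ and for $\alpha_\oo$,}\tag{R1}\\
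  &\tau_{x,x'x''}=(1\otimes\tau_{x,x''})(\tau_{x,x'}\otimes1),\qquad
    \tau_{xx',x''}=(\tau_{x,x''}\otimes1)(1\otimes\tau_{x',x''}),\tag{R2}\\
  &\psi_{x,yy'}=(1\otimes\psi_{x,y'})(\psi_{x,y}\otimes1),\tag{R3}\\
  &\psi_{xx',y}\,(p_{x,x'}\otimes1)
    =(1\otimes p_{x,x'})(\psi_{x,y}\otimes1)(1\otimes\psi_{x',y}),\tag{R4}\\
  &f(\alpha_\cc)\,p_{xx',x''}\,(p_{x,x'}\otimes1)
    =p_{x,x'x''}\,(1\otimes p_{x',x''})\,\alpha_\oo,\tag{R5}\\
  &p_{x',x}\,\psi_{x,f(x')}=f(\tau_{x,x'})\,p_{x,x'}.\tag{R6}
\end{align}

\begin{theorem}\label{thm.pres}
  Let $\PP$ be a $\{\cc,\oo\}$-colored operad in categories. Evaluation gives a
  bijection between morphisms $\PaPB\to\PP$ and choices in $\PP$ of objects
  $\mu_\cc,\mu_\oo,f$ and isomorphisms $\alpha_\cc,\alpha_\oo,p,\tau,\psi$, of
  the types displayed above, that satisfy \textup{(R1)--(R6)}.
\end{theorem}

\begin{corollary}\label{cor.alg}
  Algebras over $\PaPB$ are the triples $(\cM,\cN,F)$ of Theorem~\ref{thm.A}.
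\end{corollary}

\begin{proof}
  Take for $\PP$ the endomorphism operad of a pair of categories $(\cM,\cN)$.
  Relations (R1) and (R2) say that $\cM$ is braided monoidal and that $\cN$ is
  monoidal. Relation (R3) and the naturality of $\psi$ say that
  $F(x)=(f(x),\psi_{x,-})$ is a functor $\cM\to\ZZ(\cN)$. Relation (R4) says
  that $p$ is a morphism of $\ZZ(\cN)$. Relations (R5) and (R6) say that $(F,p)$
  is monoidal and braided.
\end{proof}

To prove the theorem, let $\QQ$ be the operad in groupoids with objects $\Tm$
presented by five arrows $\alpha_\cc,\alpha_\oo,p,\tau,\psi$ and the relations
(R1)--(R6). It exists because operads in groupoids with a fixed operad of
objects form a variety of many-sorted algebras. By construction it has the
universal property stated in Theorem~\ref{thm.pres}, so we must show that
$\QQ\cong\PaPB$.

An \textbf{elementary arrow} of $\QQ$ is obtained from a generator by
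substituting terms for its variables and placing the result inside a term. Since
$g\circ_ih=(g\circ_i1)(1\circ_ih)$, every morphism of $\QQ$ is a composite of
elementary arrows and their inverses.

We calculate in the free $\QQ$-algebra $(\cM,\cN)$ on infinitely many variables
of each color. Each groupoid of $\QQ$ is the full subcategory of $\cM$ or $\cN$
on the terms that contain exactly the given variables, once each.

\begin{lemma}\label{lem.rel}
  Relations \textup{(R1)--(R6)} hold in $\PaPB$. Hence there is a morphism of
  operads $\Phi:\QQ\to\PaPB$ that is the identity on objects and preserves the
  five arrows.
\end{lemma}

\begin{proof}
  Order the variables by $x<x'<x''<\dots<y<y'<\cdots$. Call a configuration
  \emph{descending} if, on every vertical line that meets the interiors of two
  of its disks or half-disks, the earlier one lies above the later one.

  The arrows $\alpha_\cc,\alpha_\oo,p$ are represented by separated paths, which
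  are descending for any order. The half-turn $\tau_{x,x'}$ is descending. So is
  any path representing $\psi_{x,y}$, since a half-disk rests on the real axis.
  In each crossing $\tau_{v,v'}$ or $\psi_{v,t}$ that occurs in the relations,
  all variables of the first argument precede all those of the second. As the
  maps $z\mapsto q+rz$ preserve vertical lines and their direction, both sides
  of each relation are therefore represented by descending paths.

  Along such paths, the centers of the full disks, numbered in increasing order
  of their variables, stay in
  \[ U=\{\,q\in\C^m : \text{if $j<k$ and $\re q_j=\re q_k$, then
      $\im q_j>\im q_k$}\,\}\subset\Conf_m(\C). \]
  This set is contractible: move each $\im q_j$ linearly to $-j$, and then all
  real parts to $0$. So the two sides are equal by Lemma~\ref{lem.centers}.
\end{proof}

\begin{lemma}\label{lem.one}
  The morphism $\Phi$ is an isomorphism in the arities $(n,0)$ and in the
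  arities with closed output.
\end{lemma}

\begin{proof}
  The elementary arrows of $\QQ(n,0)$ are associators. By Theorem~\ref{thm.ML},
  there is exactly one morphism between two terms with the same word, and there
  is none otherwise. The same holds in $\PaPB(n,0)$ by Lemma~\ref{lem.centers}.

  For closed output, use Theorem~\ref{thm.ML} to identify all bracketings of
  each word. This is compatible with $\Phi$, because associators lie over
  identities of $\CoB$. Let $s_i=1\otimes\tau\otimes1$ cross the letters in
  positions $i$ and $i+1$ of any word. By (R2), every morphism is a product of
  the $s_i^{\pm1}$. Functoriality of $\otimes$ gives $s_is_j=s_js_i$ for
  $|i-j|>1$. Naturality of $\tau$ gives
  \[ \tau_{x,x''x'}(1\otimes\tau_{x',x''})
    =(\tau_{x',x''}\otimes1)\,\tau_{x,x'x''}, \]
  which by (R2) reads $s_{i+1}s_is_{i+1}=s_is_{i+1}s_i$. Thus
  $\sigma_i\mapsto s_i$ defines a surjection from $B_m$ onto the set of
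  morphisms with a given source $w$. Its composite with $\Phi$ is a bijection
  onto the morphisms of $\CoB(m)$ with source $w$, by Theorem~\ref{thm.Artin}
  and path lifting. Hence $\Phi$ is bijective.
\end{proof}

\subsection{The normal form}

To avoid distinguishing cases, adjoin to each of $\cM$ and $\cN$ a strict unit
$*$ whose only morphism is its identity. Put $f(*)=*$, and let each of the five
isomorphisms be an identity when one of its arguments is $*$. Relations
(R1)--(R6) remain true, since with an argument $*$ their two sides coincide.

For $u,u'\in\cN$ and $v,v'\in\cM$, define the natural isomorphism
\[ \chi_{u,v;u',v'}=(1\otimes p_{v,v'})(1\otimes\psi_{v,u'}\otimes1)\;:\;
  \bigl(u\,f(v)\bigr)\bigl(u'f(v')\bigr)\longrightarrow(uu')\,f(vv'). \]
In the calculations below we omit identity factors; the subscripts show where
each arrow acts.

\begin{lemma}\label{lem.chi}
  We have $\bigl(\alpha_\oo\otimes f(\alpha_\cc)\bigr)\,\chi\,(\chi\otimes1)
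  =\chi\,(1\otimes\chi)\,\alpha_\oo$.
\end{lemma}

\begin{proof}
  Omit the associators of $\cN$ and start from $u\,f(v)\,u'f(v')\,u''f(v'')$.
  Arrows that act on disjoint factors commute. Using (R4) in the first line and
  (R3) in the second, we get
  \begin{align*}
    \chi(\chi\otimes1)
    &=p_{vv',v''}\,\psi_{vv',u''}\,p_{v,v'}\,\psi_{v,u'}
      =p_{vv',v''}\,p_{v,v'}\;\psi_{v,u''}\,\psi_{v',u''}\,\psi_{v,u'},\\
    \chi(1\otimes\chi)
    &=p_{v,v'v''}\,\psi_{v,u'u''}\,p_{v',v''}\,\psi_{v',u''}
      =p_{v,v'v''}\,p_{v',v''}\;\psi_{v,u''}\,\psi_{v',u''}\,\psi_{v,u'}.
  \end{align*}
  The claim now follows from (R5).
\end{proof}

For a term $t$ with open output, we define by recursion its open part $t^\oo$,
its closed part $t^\cc$, and an isomorphism $\nu_t:t\to t^\oo f(t^\cc)$:
\[
  \begin{array}{c|ccc}
    t & t^\oo & t^\cc & \nu_t\\ \hline
    y & y & * & 1\\
    f(v) & * & v & 1\\
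    t_1t_2 & t_1^\oo\,t_2^\oo & t_1^\cc\,t_2^\cc
        & \chi\,(\nu_{t_1}\otimes\nu_{t_2})
  \end{array}
\]
The term $t^\oo$ contains only open variables, and $t^\cc$ only closed ones.

\begin{proposition}\label{prop.split}
  For every morphism $g:t\to t'$ of $\QQ(n,m)$, there are morphisms
  $a:t^\oo\to t'^\oo$ and $b:t^\cc\to t'^\cc$ such that
  \[ \nu_{t'}\,g=\bigl(a\otimes f(b)\bigr)\,\nu_t. \]
\end{proposition}

\begin{proof}
  Write $g\sim(a,b)$ for this equation. The morphisms $g$ for which it has a
  solution include the identities and are closed under composition and
  inversion. They are also closed under $\otimes$: by naturality of $\chi$, if
  $g\sim(a,b)$ and $g'\sim(a',b')$, then
  $g\otimes g'\sim(a\otimes a',b\otimes b')$. An elementary arrow with open
  output is obtained by tensoring identities with an arrow of one of the
  following four kinds, so it suffices to treat these.
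  \begin{enumerate}
  \item For any morphism $b$ of $\cM$, we have $f(b)\sim(1,b)$.
  \item We have $p_{v,v'}\sim(1,1)$, because $\nu_{f(v)f(v')}=p_{v,v'}$ and
    $\nu_{f(vv')}=1$.
  \item For the associator $(t_1t_2)t_3\to t_1(t_2t_3)$, we have
    $\alpha_\oo\sim(\alpha_\oo,\alpha_\cc)$. Naturality of $\alpha_\oo$ with
    respect to the $\nu_{t_i}$ reduces this to Lemma~\ref{lem.chi}.
  \item We have $\psi_{v,t}\sim(1,\tau_{v,t^\cc})$. Indeed, put $u=t^\oo$ and
    $v'=t^\cc$. Naturality of $\psi$ with respect to $\nu_t$ reduces the claim
    to the following calculation, which uses (R3) and then (R6):
    \[ \chi_{u,v';*,v}\,\psi_{v,uf(v')}
      =p_{v',v}\,\psi_{v,f(v')}\,\psi_{v,u}
      =f(\tau_{v,v'})\,p_{v,v'}\,\psi_{v,u}
      =f(\tau_{v,v'})\,\chi_{*,v;u,v'}.\qedhere \]
  \end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.pres}]
  We show that $\Phi$ is an isomorphism. It is the identity on objects, and
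  Lemma~\ref{lem.one} deals with closed outputs. For terms $t,t'$ of arity
  $(n,m)$, consider the maps
  \[ \Hom_\QQ(t^\oo,t'^\oo)\times\Hom_\QQ(t^\cc,t'^\cc)
    \longrightarrow\Hom_\QQ(t,t')
    \xrightarrow{\ \Phi\ }\Hom_{\PaPB}(t,t'), \]
  where the first sends $(a,b)$ to $\nu_{t'}^{-1}(a\otimes f(b))\,\nu_t$. If $n$
  or $m$ is zero, the corresponding factor on the left is a point.

  The first map is surjective by Proposition~\ref{prop.split}. Up to composition
  with the fixed isomorphisms $\Phi(\nu_t)$ and $\Phi(\nu_{t'})$, the composite
  map is $(a,b)\mapsto\Phi(a)\otimes f(\Phi(b))$. The aerial braid of this
  morphism is $\Phi(b)$, since its full disks are those of $\Phi(b)$ rescaled
  and translated. So the composite is bijective by Lemmas~\ref{lem.centers}
  and~\ref{lem.one}. It follows that both maps are bijective.
\end{proof}

This completes the proof of Theorem~\ref{thm.A}.

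\subsection{Unitary versions}

Section~\ref{sec.colored} applies without change to $\SC_+$ and defines
$\CoPB_+$; the empty configurations are separated and have the empty word. Let
$\Tm_+$ be obtained from $\Tm$ by adding a nullary term $*$ of each color, with
$*\,t=t=t\,*$ and $f(*)=*$. Then $\omega$ extends to $\Tm_+$, and we put
$\PaPB_+=\omega^*\CoPB_+$. In positive arities it has the same groupoids as
$\PaPB$.

\begin{proposition}\label{prop.unit}
  The operads $\pi\SC_+$ and $\PaPB_+$ are categorically equivalent. Algebras
  over $\PaPB_+$ are the triples $(\cM,\cN,F)$ in which $\cM$ and $\cN$ have
  strict units and $F$ preserves the unit strictly.
\end{proposition}

\begin{proof}
  The first claim is proved like Proposition~\ref{prop.model}. When all unit
  constraints are identities, the unit axioms amount to saying that each of the
  five isomorphisms is an identity whenever an argument is the unit. The triples
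  in the statement are thus the algebras over the operad $\QQ_+$ with objects
  $\Tm_+$ presented by (R1)--(R6) and these extra relations.

  The extra relations hold in $\PaPB_+$. Indeed, $\alpha_\cc,\alpha_\oo,p$ lie
  over identities of $\CoPB_+$, and erasing an input of $\tau$ or $\psi$ leaves
  an automorphism in arity one, which is trivial. We get morphisms
  $\QQ\to\QQ_+\to\PaPB_+$. An elementary arrow of $\QQ_+$ either comes from
  $\QQ$ or is an identity. So $\QQ_+$ is trivial in arity zero, and in positive
  arities the first morphism is full and bijective on objects. In those arities
  the composite is the isomorphism $\Phi$. Hence $\QQ_+\cong\PaPB_+$.
\end{proof}

\section{Chord diagrams}\label{sec.chord}

This section uses two further standard facts
\cite[Chapters I.9 and I.10]{Fresse}. First, Malcev completion
$G\mapsto\widehat G$ is a functor on groupoids that leaves objects unchanged and
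preserves finite products, natural isomorphisms and equivalences. It therefore
acts on operads. Second, a Drinfeld associator $\phi$ induces an isomorphism
$\tilde\phi:\widehat{\PaB}_+\to\PaCD$, the identity on objects, onto the operad
of completed parenthesized chord diagrams. As in \cite{Idrissi}, rational
equivalences include categorical equivalences and completion morphisms.

Completing each half-disk to a disk defines a morphism from $\SC_+$ to the
unitary little disks operad that forgets colors and preserves separated
configurations. It induces a morphism $|{-}|:\PaPB_+\to\PaB_+$, which erases $f$
from terms. The aerial braid $\gamma^\cc$ is obtained from $|\gamma|$ by
inserting $*$ in all formerly open inputs. Consequently, for a closed input $j$
and an open input $i$,
\begin{equation}\label{eq.comp}
  (\gamma\circ_j\delta)^\cc=\gamma^\cc\circ_j\delta,\qquad
  (\gamma\circ_i\gamma')^\cc=|\gamma|(*,\dots,\gamma'^\cc,\dots,*),
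\end{equation}
where the arguments fill the formerly open inputs and $\gamma'^\cc$ is in place
$i$.

Let the \textbf{shuffle} $\sh_t:t\to t^\oo f(t^\cc)$ be the unique morphism of
$\PaPB_+$ whose aerial braid is the identity. For $\gamma:t\to t'$, let
$\gamma^\oo$ be the unique morphism $t^\oo\to t'^\oo$. Comparing aerial braids
shows that $\gamma=\sh_{t'}^{-1}(\gamma^\oo\otimes f(\gamma^\cc))\,\sh_t$, so
\begin{equation}\label{eq.rho}
  |\gamma|=|\sh_{t'}|^{-1}\,\bigl(|\gamma^\oo|\otimes\gamma^\cc\bigr)\,|\sh_t|.
\end{equation}

The next definition is that of \cite[\S5.2]{Idrissi}, with redundant objects
left out.

\begin{definition}
  The objects of $\PaPCD$ are the terms in $\Tm_+$, and its closed part is
  $\PaCD$. For open output, a morphism $t\to t'$ is a pair $(a,\beta)$, with
  $a:t^\oo\to t'^\oo$ in $\PaP_+$ and $\beta:t^\cc\to t'^\cc$ in $\PaCD$. Put
  \[ \rho(a,\beta)=\tilde\phi(|\sh_{t'}|)^{-1}\,
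    \bigl(\tilde\phi(|a|)\otimes\beta\bigr)\,\tilde\phi(|\sh_t|). \]
  Composition at a closed input $j$ and at an open input $i$ is given by
  \[ (a,\beta)\circ_j\delta=(a,\beta\circ_j\delta),\qquad
    (a,\beta)\circ_i(a',\beta')
    =\bigl(a\circ_ia',\ \rho(a,\beta)(*,\dots,\beta',\dots,*)\bigr). \]
\end{definition}

\begin{theorem}\label{thm.rat}
  These formulas define an operad isomorphic to $\widehat{\PaPB}_+$. In
  particular, $\PaPCD$ is rationally equivalent to $\pi\SC_+$.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem.centers}, the functor
  $\gamma\mapsto(\gamma^\oo,\gamma^\cc)$ is an equivalence
  $\PaPB_+(n,m)\to\PaP_+(n)\times\PaB_+(m)$. It remains one after completion,
  and completion does not change $\PaP_+(n)$, whose automorphism groups are
  trivial. Hence $\gamma\mapsto(\gamma^\oo,\tilde\phi(\gamma^\cc))$, with the
  identity on objects, is an isomorphism $\widehat{\PaPB}_+(n,m)\to\PaPCD(n,m)$.

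  The equations \eqref{eq.comp} and
  $(\gamma\circ_i\gamma')^\oo=\gamma^\oo\circ_i\gamma'^\oo$,
  $(\gamma\circ_j\delta)^\oo=\gamma^\oo$ are equalities of functors, and
  \eqref{eq.rho} says that $|\sh|$ is a natural isomorphism. They therefore
  persist after completion. Applying $\tilde\phi$ to them shows that our
  isomorphism carries the composition of $\widehat{\PaPB}_+$ to the stated
  formulas, which thus satisfy the operad axioms. The last claim follows from
  Proposition~\ref{prop.unit}.
\end{proof}

\end{document}
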